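\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumerate,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\title{Regularity of the fractional convex envelope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the regularity of the $s$-convex envelope of an exterior datum, that is, of the solution to the Dirichlet problem for the infimum of the one-dimensional fractional laplacians. For every $s\in(0,1)$ we find the optimal modulus of continuity up to the boundary in uniformly convex domains: data of class $C^\beta$ give the exponent $\min\{\beta/2,s\}$, with a logarithmic loss when $\beta=2s$. If the boundary is $C^2$ with positive curvature, we show that the envelope is more regular inside. For smooth data it is locally Lipschitz for every $s$, it is $C^1$ for $s=1/2$, and it is locally $C^{1,2s-1}$ for $s>1/2$. In addition, the Dirichlet problem is shown to be well posed in every bounded strictly convex domain.
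\end{abstract}

\maketitle

\section{Introduction}

This paper is about the smoothness of the fractional convex envelope introduced by Del Pezzo, Quaas and Rossi in \cite{DQR}.

We begin with the classical setting. The convex envelope of a boundary datum solves $\lambda_1(D^2u)=0$, where $\lambda_1$ is the smallest eigenvalue. Although this equation is very degenerate, Oberman and Silvestre \cite{OS} proved interior $C^{1,\alpha}$ estimates for $C^{1,\alpha}$ data, and De Philippis and Figalli \cite{DF} found the optimal regularity in uniformly convex domains.

Now fix $s\in(0,1)$ and $N\ge2$. For $h\in\R^N$ and $z\in\mathbb S^{N-1}$ we set
\[
\delta_hv(x):=v(x+h)+v(x-h)-2v(x),\qquad
I_zv(x):=\int_0^\infty\frac{\delta_{tz}v(x)}{t^{1+2s}}\,dt .
\]
A function $v\colon\R^N\to\R$ is \emph{$s$-convex} in $\Omega$ if, on each segment inside $\Omega$, it lies below the one-dimensional $s$-harmonic function that agrees with $v$ on the rest of the line. The \emph{$s$-convex envelope} of $g$ is
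\begin{equation}\label{env}
u(x):=\sup\{v(x)\colon v\text{ is $s$-convex in }\Omega,\ v\le g\text{ in }\R^N\setminus\Omega\}.
\end{equation}
According to \cite[Theorem 1.1]{DQR}, when $\Omega$ is a bounded strictly convex $C^2$ domain and $g$ is bounded and continuous, $u$ is continuous and it is the only viscosity solution of
\begin{equation}\label{eq}
\begin{cases}
\Lambda_1^su:=\inf_{z\in\mathbb S^{N-1}}I_zu=0&\text{in }\Omega,\\
u=g&\text{in }\R^N\setminus\Omega.
\end{cases}
\end{equation}

We take $g$ to be defined and continuous in all of $\R^N$; the extension to $\Omega$ does not affect $u$. For $0<\beta<2$ and $0<r\le1$ let
\[
\|g\|_\beta:=\|g\|_\infty+\sup_{x,\,h\ne0}\frac{|\delta_hg(x)|}{|h|^\beta},\qquad
\Theta(r):=\begin{cases}r^{\min\{\beta,2s\}}&\text{if }\beta\ne2s,\\ r^{2s}\log(e/r)&\text{if }\beta=2s.\end{cases}
\]
For $\beta\neq1$ this norm is equivalent to that of $C^{0,\beta}$ or $C^{1,\beta-1}$. A convex domain is \emph{strictly convex} if its boundary contains no segment. It is \emph{uniformly convex} if, for some $R$, each boundary point lies on the boundary of a ball of radius $R$ that contains the domain. We prove the following result.

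\begin{theorem}\label{main}
Let $s\in(0,1)$, let $\Omega$ be a bounded strictly convex domain, let $g$ be bounded and continuous, and let $u$ be given by \eqref{env}.
\begin{enumerate}[(i)]
\item The function $u$ is continuous in $\R^N$, and it is the unique continuous viscosity solution of \eqref{eq}.
\item If $\Omega$ is uniformly convex and $\|g\|_\beta<\infty$ for some $\beta\in(0,2)$, then
\[
|u(x)-u(y)|\le C\|g\|_\beta\,\Theta(|x-y|^{1/2})\qquad\text{for }x,y\in\R^N,\ |x-y|\le1 .
\]
This modulus is optimal for every $s$ and $\beta$.
\item If, moreover, $\partial\Omega$ is $C^2$ with positive principal curvatures, then for every compact $\Omega'\subset\Omega$
\begin{equation}\label{int}
-C\|g\|_\beta\,\Theta(|h|)\le\delta_hu(x)\le C\|g\|_\beta|h|^\beta\qquad\text{for }x\in\Omega',\ |h|\le1 .
\end{equation}
Furthermore, $u\in C^{0,\min\{\beta,1\}}_{loc}(\Omega)$ if $\beta\ne1$, and $u\in C^1(\Omega)$ if $\beta>1$ and $s\ge1/2$. If $\beta>1$, $s>1/2$ and $\beta\neq2s$, then
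\[
u\in C^{1,\min\{\beta,2s\}-1}_{loc}(\Omega).
\]
\end{enumerate}
The constants depend only on $s,\beta,\Omega$ and, in \eqref{int}, on $\Omega'$.
\end{theorem}

Thus, for $g\in C_c^\infty(\R^N)$, the envelope is $C^s$ up to the boundary, and in general no better, while inside it is Lipschitz and, for $s>1/2$, of class $C^{1,2s-1}$.

\subsection*{Comparison with previous results}
The closest regularity result that we know is due to Barrios, Del Pezzo, Quaas and Rossi \cite[Theorem 1.2]{BDQR}. For $s>1/2$, in a $C^2$ domain with positive curvatures, and for $\beta$-H\"older data with $s<\beta<2s$, it gives $u\in C^\gamma(\overline\Omega)$ for $\gamma<\beta-s$. A related estimate for zero exterior datum is due to Birindelli, Galise and Schiera \cite[Proposition 7.1]{BGS}. Both papers allow a bounded right-hand side, which we do not consider, and it is pointed out in \cite{BDQR} that neither shows its exponent to be optimal. For the envelope, part (ii) replaces $\beta-s$ by the larger and optimal exponent $\beta/2$, and it covers all $s$ and $\beta$ with no smoothness of $\partial\Omega$.

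Part (iii) is a fractional counterpart of the interior estimates in \cite{OS,DF}, and it is our main contribution. We are not aware of any earlier Lipschitz or $C^1$ estimate for \eqref{eq}. The interior H\"older estimates of \cite{BGSi} concern a different operator, which involves both the minimal and the maximal direction, with $s$ close to $1$.

\subsection*{On the hypotheses and the exponents}
Part (i) removes the $C^2$ assumption from \cite{DQR}. Strict convexity cannot be removed, see \cite[Example 5.1]{DQR}. The upper bound in \eqref{int} is optimal for $\beta>(2s-1)_+$, and hence so is the interior $C^\beta$ regularity for $(2s-1)_+<\beta<\max\{1,2s\}$, $\beta\neq1$. We do not know whether smoother data give interior regularity beyond the exponent $\max\{1,2s\}$.

\subsection*{Notations}
We write $d(x)$ for the distance to $\partial\Omega$, $k(t):=|t|^{-1-2s}$, and $I$ for the operator $I_z$ in dimension one. A \emph{chord} is the intersection of $\Omega$ with a line. Positive constants $c,C$ may change from line to line, and $X\approx Y$ means $cY\le X\le CY$.

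\subsection*{Ideas used in the proofs}
Parts (i) and (ii) combine barriers on balls with the translation argument of Walsh \cite{W}. For part (iii) we bound $\delta_hu(x)$ by a maximum principle in the pair $(x,h)$. The difficulty is that every line crosses $\partial\Omega$, where $u$ is only $C^s$ and its second differences are too large to be integrated. We use the fact that an integral along a line barely changes if $h$ is replaced by $h+\varphi(t)z$, and we choose $\varphi$ so that this vector is tangent to $\partial\Omega$ at both ends of the chord.

Taking second differences along motions that preserve the boundary goes back to Bedford and Taylor \cite{BT}. Making the variation tangent at the exit points, with one barrier near the boundary and another one inside, is the scheme of Krylov's quasiderivative method for degenerate diffusions \cite{K,Z}. The sliding along chords and the barriers needed for the nonlocal equation are constructed here.

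\subsection*{The paper is organized as follows}
Section \ref{s2} contains the proof of (i), and Section \ref{s3} the estimate in (ii). In Section \ref{s4} we collect some estimates along chords, which are used in Section \ref{s5} to prove (iii). Section \ref{s6} gives the examples that show optimality.

\section{Existence, uniqueness and continuity}\label{s2}

\subsection{Basic facts and definition of solution}
We call the functions $v$ in \eqref{env} \emph{competitors}. They are measurable on lines and, as in \cite{DQR}, locally bounded. Replacing $v$ by $\max\{v,-\|g\|_\infty\}$, we may assume that they are bounded. The $s$-harmonic replacement of $v$ on a segment is its Poisson integral, see \cite{L}. At the midpoint $x$ of a segment with direction $z$ and length $2r$, $s$-convexity reads
\begin{equation}\label{pois}
v(x)\le\frac{\sin\pi s}{\pi}\int_{|t|>r}\frac{r^{2s}\,v(x+tz)}{(t^2-r^2)^s|t|}\,dt,
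\end{equation}
and the kernel has mass one. For bounded $v$ the Poisson inequality passes to whole chords by exhaustion. Hence $\|u\|_\infty\le\|g\|_\infty$. Increasing a competitor to $g$ outside $\Omega$ gives a competitor, so $u=g$ there.

If $t\mapsto v(x+tz)$ is touched from above at $0$ by a $C^2$ function, then $I_zv(x)\in[-\infty,\infty)$ is well defined. A bounded upper semicontinuous $v$ is $s$-convex in an open set if and only if $I_zv(x)\ge0$ at all such pairs $(x,z)$ with $x$ in the set \cite[Theorems 3.1 and 3.2]{DQR}. This gives the following \emph{pasting property} for such functions: if $v_1$ is $s$-convex in $\Omega$, and $v_2$ is $s$-convex in an open set containing $\Omega\cap\{v_2>v_1\}$, then $\max\{v_1,v_2\}$ is $s$-convex in $\Omega$.

A bounded continuous $v$ is a \emph{viscosity solution} of \eqref{eq} if $v=g$ outside $\Omega$, and $\Lambda_1^sv(x)\ge0$ (respectively $\le0$) whenever a $C^2$ function touches $v$ from above (below) at $x\in\Omega$. By monotone convergence and the compactness of $\mathbb S^{N-1}$, this agrees with the usual definition, in which $v$ is replaced by the test function near $x$.

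Finally, by \cite{D}, there is $c_s>0$ such that for all $a>0$
\begin{equation}\label{dyda}
I(a^2-t^2)_+^s=-c_s,\qquad I(a^2-t^2)_+^{s-1}=0\qquad\text{in }(-a,a),
\end{equation}
where both functions are zero outside $(-a,a)$.

\subsection{Attainability of the datum and continuity}

\begin{lemma}\label{bar}
Let $G\in C^2(\R^N)$ be bounded, with $|G-g|\le\varepsilon$ in $\R^N$ and $|I_zG|\le T$ in $\Omega$ for all $z$. If $\Omega\subset B_R(y)$, then
\[
|u(x)-G(x)|\le\varepsilon+c_s^{-1}T(R^2-|x-y|^2)^s\qquad\text{in }\Omega.
\]
\end{lemma}

\begin{proof}
Let $\Psi(x):=c_s^{-1}(R^2-|x-y|^2)_+^s$. By \eqref{dyda}, $I_z\Psi=-1$ in $\Omega$. Thus $G-\varepsilon-T\Psi$ is a competitor. If $v$ is any competitor, $v-G-\varepsilon-T\Psi$ is $s$-convex in $\Omega$ and nonpositive outside, so it is nonpositive on every chord.
\end{proof}

\begin{proposition}\label{cont}
The envelope $u$ is continuous and $s$-convex in $\Omega$. Moreover, for $|h|\le r$,
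\begin{equation}\label{walsh}
|u(x+h)-u(x)|\le\omega(r):=\sup\{|u(y')-u(y)|\colon y\notin\Omega,\ |y'-y|\le r\}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $x_0\in\partial\Omega$. By strict convexity there is an affine $\ell$ with $\ell(x_0)=0$ and $\ell>0$ in $\overline\Omega\setminus\{x_0\}$. Given $\varepsilon'>0$, the function $j\ell(x)+\varepsilon'-|x-x_0|^2$ is positive in $\overline\Omega$ for large $j$. It has the form $R^2-|x-y|^2$, and it equals $\varepsilon'$ at $x_0$. Choose a smooth $G$ with $|G-g|\le\varepsilon$, apply Lemma \ref{bar}, and let $\varepsilon'\to0$ and then $\varepsilon\to0$. This shows that $u$ is continuous at $x_0$.

\emph{Step 2.} The upper semicontinuous envelope $\bar u$ of $u$ therefore equals $g$ outside $\Omega$. Let $x$ lie on a segment $J\Subset\Omega$, and take $x_n\to x$ and competitors $v_n$ with $v_n(x_n)\to\bar u(x)$. The Poisson inequality for $v_n\le\bar u$ on $J+x_n-x$ and Fatou's lemma give the Poisson inequality for $\bar u$ on $J$ at $x$. So $\bar u$ is a competitor, and $u=\bar u$.

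\emph{Step 3.} The function $v=u(\cdot+h)-\omega(r)$ is $s$-convex in $\Omega-h$, and $v\le u$ outside $\Omega\cap(\Omega-h)$. By pasting, $\max\{u,v\}$ is a competitor. Hence $v\le u$, which is \eqref{walsh}.

If $g$ has compact support, Step 1 gives $\omega(r)\to0$, so $u$ is continuous. In general, let $u_j$ be the envelope of a compactly supported continuous $g_j$ with $g_j=g$ in $B_j$ and $|g_j|\le|g|$. For large $j$, $e_j=|g-g_j|$ satisfies $I_ze_j\le Cj^{-2s}$ in $\Omega$. With $\Psi$ as in Lemma \ref{bar}, $u_j-e_j-Cj^{-2s}\Psi$ is then a competitor for $g$, and $u-e_j-Cj^{-2s}\Psi$ is one for $g_j$. So $u_j\to u$ uniformly in $\overline\Omega$.
\end{proof}

\subsection{The equation}
The next lemma is a form of the usual bump construction in Perron's method. It is the only way in which the equation enters the interior estimate.

\begin{lemma}\label{bump}
Let $v$ be bounded, continuous, and $s$-convex near $x\in\Omega$. If a $C^2$ function $P$ touches $W=v-u$ from above at $x$, then $I_zW(x)\ge0$ for some $z$.
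\end{lemma}

\begin{proof}
Suppose that $I_zW(x)<0$ for all $z$. Let $P_j=W+\zeta_j(P-W)\geq W$, where the $\zeta_j$ are continuous cutoffs that equal $1$ near $x$ and decrease to $\mathbf 1_{\{x\}}$. Then $I_zP_j(x)$ is continuous in $z$ and decreases to $I_zW(x)$. By compactness and continuity, there are $j$, $c>0$ and a small ball $U\ni x$ such that $I_zP_j\le-c$ in $U$ for all $z$. Take $0\le\zeta\in C_c^\infty(U)$ with $\zeta(x)>0$ and $|I_z\zeta|\le c$. The function $\hat v=v-P_j+\zeta$ is $s$-convex in $U$, and $\hat v\le u+\zeta$ with equality at $x$. By pasting, $\max\{u,\hat v\}$ is a competitor. It exceeds $u$ at $x$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
By Proposition \ref{cont}, $u$ is a continuous subsolution. By Lemma \ref{bump} with $v=0$, it is a supersolution.

For uniqueness we argue as in \cite{BGS}. Let $v_1,v_2$ be solutions with $m=\max(v_1-v_2)>0$. Maximum points $(x_n,y_n)$ of $v_1(x)-v_2(y)-n|x-y|^2$ in $\overline\Omega\times\overline\Omega$ converge, along a subsequence, to $(\bar x,\bar x)$, where $\bar x\in\Omega$ and $(v_1-v_2)(\bar x)=m$. There are directions $z_n$, which we may assume converge to some $z$, with $I_{z_n}v_1(x_n)\ge0$ and $I_{z_n}v_2(y_n)\le1/n$. By maximality, $\delta_{tz_n}v_1(x_n)\le\delta_{tz_n}v_2(y_n)$ for $t\le\tau:=d(\bar x)/2$ and large $n$. Subtracting and passing to the limit,
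\[
0\le\int_\tau^\infty\delta_{tz}(v_1-v_2)(\bar x)\,k(t)\,dt .
\]
This is impossible, because $\delta_{tz}(v_1-v_2)(\bar x)$ is nonpositive and equals $-2m$ for large $t$.
\end{proof}

\section{Regularity up to the boundary}\label{s3}

The envelope is positively homogeneous in $g$, so from now on we assume $\|g\|_\beta\le1$. We need an elementary lemma.

\begin{lemma}\label{tel}
Let $\beta\in(0,2)$, $\beta\ne1$. Suppose that $|f|\le M$ in $[-1,1]$, and that $\delta_\tau f(t)\le M|\tau|^\beta+\varepsilon$ whenever $t\pm\tau\in[-1,1]$. Then
\[
|f(t')-f(t)|\le CM|t'-t|^{\min\{\beta,1\}}+\varepsilon\qquad\text{for }|t|,|t'|\le1/4 .
\]
\end{lemma}

\begin{proof}
The hypothesis gives $f(t+\tau)-f(t)\ge\frac12[f(t+2\tau)-f(t)]-\frac12(M|\tau|^\beta+\varepsilon)$. Start from $\tau=t'-t$ and iterate $j$ times, where $1/4<2^j|\tau|\le1/2$. We get
\[
f(t')-f(t)\ge-2^{1-j}M-\sum_{i<j}2^{-i-1}\big(M(2^i|\tau|)^\beta+\varepsilon\big)\ge-CM|\tau|^{\min\{\beta,1\}}-\varepsilon .
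\]
Now exchange $t$ and $t'$.
\end{proof}

Let $g_r$ be the convolution of $g$ with an even mollifier at scale $r\le1$. The mollifier and its second derivatives are even, and the latter have mean zero. So both $g_r-g$ and $D^2g_r$ can be written as integrals of second differences of $g$, and
\begin{equation}\label{moll}
|g_r-g|\le Cr^\beta,\qquad|\delta_hg_r|\le C\min\{r^{\beta-2}|h|^2,|h|^\beta,1\}.
\end{equation}

\begin{proof}[Proof of the estimate in Theorem \ref{main} (ii)]
Integrating \eqref{moll}, we find $|I_zg_r|\le Cr^{-2s}\Theta(r)$. Let $x\in\Omega$ with $d(x)\le1$, and let $B_R(y)\supset\Omega$ pass through a boundary point nearest to $x$. Then $R^2-|x-y|^2\le2Rd(x)$. Lemma \ref{bar} with $G=g_r$ and $r=d(x)^{1/2}$ gives
\begin{equation}\label{bdry}
|u(x)-g(x)|\le C\big(r^\beta+r^{-2s}\Theta(r)d(x)^s\big)\le C\,\Theta(d(x)^{1/2}).
\end{equation}
By Lemma \ref{tel}, $g$ is H\"older continuous with any exponent below $\min\{\beta,1\}$, hence with some exponent above $\min\{\beta/2,s\}$. Thus $\omega(r)\le C\Theta(r^{1/2})$ in \eqref{walsh}, and the estimate follows.
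\end{proof}

\section{Estimates along chords}\label{s4}

In this section and the next, $\partial\Omega$ is $C^2$ with positive principal curvatures. We fix $\psi\in C^2(\R^N)$ with
\[
\Omega=\{\psi>0\},\qquad c\,\mathrm{Id}\le A:=-D^2\psi\le C\,\mathrm{Id}.
\]
For instance, take one minus the square of the Minkowski functional of $\Omega$, smoothed near its center. Then $\psi\approx d$ in $\Omega$, and $\Omega$ is uniformly convex. Let $\varpi$ be a bounded nondecreasing modulus of continuity of $A$ in $\overline\Omega$. We write $o(1)$ for quantities that tend to $0$ with $\psi(x)$, uniformly in the other variables. We also fix a smooth $\chi\colon\R\to[0,1]$ with $\chi=0$ in $(-\infty,1]$ and $\chi=1$ in $[2,\infty)$.

\subsection{A norm adapted to the domain}
For $x\in\Omega$ define
\[
Q_x(\xi):=2A(x)(\xi,\xi)+\frac{(\nabla\psi(x)\cdot\xi)^2}{\psi(x)},\qquad|\xi|_x:=\Big(\frac{Q_x(\xi)}{\psi(x)}\Big)^{1/2}.
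\]
For $\psi=1-|x|^2$ this is a multiple of the Klein metric. Clearly
\begin{equation}\label{norm}
c|\xi|^2\le Q_x(\xi)\le\frac{C|\xi|^2}{\psi(x)},\qquad|\xi|\le C\psi(x)^{1/2}|\xi|_x,\qquad|\nabla\psi(x)\cdot\xi|\le\psi(x)|\xi|_x .
\end{equation}
By Taylor's formula, there is $c_1>0$ such that
\begin{equation}\label{comp}
|y-x|_x\le c_1\quad\Longrightarrow\quad\tfrac12\psi(x)\le\psi(y)\le2\psi(x)\ \text{ and }\ |\cdot|_y\approx|\cdot|_x .
\end{equation}

Given $x\in\Omega$ and $z\in\mathbb S^{N-1}$, we use the notation
\[
f(t):=\psi(x+tz),\quad(a,b):=\{f>0\},\quad L:=b-a,\quad\rho:=\min\{-a,b\},\quad Y(t):=f(t)/f(0).
\]
On $[a,b]$ we have $f(t)=m(t)(t-a)(b-t)$. By the integral formula for divided differences, $2m(t)$ is the mean of $-f''(\theta_1a+\theta_2b+\theta_3t)$ over the simplex $\{\theta_i\ge0,\ \sum\theta_i=1\}$. Hence
\begin{equation}\label{m}
m\approx1,\qquad|m(t)-m(0)|\le\varpi(|t|),\qquad\psi(x)\approx\rho L,\qquad\rho\le C\psi(x)^{1/2}.
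\end{equation}
Also $|f'|\le CL$ on $[a,b]$, and uniform concavity gives $f+Cf'^2\ge\max f\ge cL^2$. Therefore
\begin{equation}\label{D}
D(t):=2A(x)(z,z)f(t)+f'(t)^2\approx L^2\ \text{ on }[a,b],\qquad|z|_x=\frac{D(0)^{1/2}}{\psi(x)}\approx\frac1\rho .
\end{equation}

\subsection{Powers of $\psi$}

\begin{lemma}\label{Y}
If $-1<p<2s$, then
\[
\int_a^b\frac{Y^p\,dt}{(\rho+|t|)^{1+2s}}\le C\rho^{-2s},\qquad\int_a^b\frac{\varpi(|t|)\,Y^p\,dt}{(\rho+|t|)^{1+2s}}\le o(1)\rho^{-2s}.
\]
\end{lemma}

\begin{proof}
We may assume that $\rho=-a$. Then $Y\approx(t+\rho)/\rho$ in $(a,b/2)$ and $Y\approx(b-t)/\rho$ in $(b/2,b)$. This gives the first bound. It also shows that the part of the first integral where $t>R\rho$, $R\ge1$, is at most $CR^{p-2s}\rho^{-2s}$. For the second bound, take $R=\rho^{-1/2}$ and use \eqref{m}.
\end{proof}

For $0<\kappa<1/4$ let $K_\kappa(t):=\chi(|t|/\kappa\rho)\,k(t)$.

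\begin{lemma}\label{super}
Let $s-1<p<s$ and $C_*\ge0$. There are $c,C>0$, independent of $\kappa$, such that
\[
\int_a^bK_\kappa\,(1+C_*\varpi(|t|))\,Y^p\,dt-\int_\R K_\kappa\,dt\le\rho^{-2s}\big(-c+C\kappa^{2-2s}+C_\kappa\,o(1)\big).
\]
\end{lemma}

\begin{proof}
Assume again $\rho=-a$. Let $Y_0(t)=(t-a)(b-t)/|ab|$, and extend its powers by zero outside $(a,b)$. Put $\theta=p-s+1\in(0,1)$. By the inequality of the means,
\[
G:=\theta Y_0^s+(1-\theta)Y_0^{s-1}-Y_0^p\ge0,
\]
and $G(0)=0$. In $(a,a+\rho/4)$ we have $Y_0\le1/2$, and so $G\ge c$. Using \eqref{dyda}, we obtain
\[
I(Y_0^p)(0)\le-IG(0)\le-c\rho^{-2s}.
\]
Since $|(Y_0^p)''|\le C\rho^{-2}$ for $|t|\le\rho/2$, replacing $k$ by $K_\kappa$ changes $I(Y_0^p)(0)$ by at most $C\kappa^{2-2s}\rho^{-2s}$. Finally, $(1+C_*\varpi)Y^p\le Y_0^p+C\varpi Y^p$ by \eqref{m}, and the last term is controlled by Lemma \ref{Y}.
\end{proof}

\begin{lemma}\label{H}
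Let $s-1<q<0$. For large $T_0$, the function $H:=(\psi^q+T_0)\mathbf 1_\Omega$ satisfies $I_zH\le-1$ in $\Omega$ for all $z$.
\end{lemma}

\begin{proof}
We have $|(Y^q)''|\le C\rho^{-2}$ for $|t|\le\rho/2$. Hence Lemma \ref{super}, with a small $\kappa$, shows that $I_z(\psi^q\mathbf 1_\Omega)(x)\le0$ when $\psi(x)$ is small. In the rest of $\Omega$ we have $\rho\geq c$, and this quantity is bounded above by Lemma \ref{Y}. To conclude, note that $I_z\mathbf 1_\Omega\le-c$ in $\Omega$.
\end{proof}

\subsection{Sliding the increment along a chord}

\begin{lemma}\label{slide}
Let $x\in\Omega$, $z\in\mathbb S^{N-1}$, $h\in\R^N$ and $r=|h|_x$. There is a Lipschitz function $\varphi\colon\R\to\R$ such that, with $h(t):=h+\varphi(t)z$,
\begin{enumerate}[(a)]
\item $|\varphi'|\le Cr$ and $|\varphi(t)|\le Cr(\rho+|t|)$;
\item $Q_{x+tz}(h(t))\le(1+C\varpi(|t|))\,Q_x(h)$ for $t\in(a,b)$;
\item $x+tz\pm h(t)\notin\Omega$ for $t\notin(a,b)$.
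\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_0=A(x)$, and write $h=h^\perp+\mu z$ with $A_0(h^\perp,z)=0$. Set
\[
\alpha=A_0(z,z),\qquad\gamma=A_0(h^\perp,h^\perp),\qquad\nu(t)=\nabla\psi(x+tz)\cdot h^\perp .
\]
If $A(x+tz)$ is replaced by $A_0$, then $Q_{x+tz}(h^\perp+\tau z)$ becomes $2\gamma+2\alpha\tau^2+(\nu+\tau f')^2/f$. The minimum in $\tau$ is attained at $\tau=-\nu f'/D$, and it equals
\[
E(t):=2\gamma+2\alpha\,\nu(t)^2/D(t).
\]
We define $\varphi=-\mu-\nu f'/D$ in $[a,b]$, and extend it by constants. Now
\[
\nu'=\big(A_0-A(x+tz)\big)(h^\perp,z),\qquad D'=2f'\big(A_0-A(x+tz)\big)(z,z).
\]
Thus $|\nu(t)-\nu(0)|\le C\varpi(|t|)L\gamma^{1/2}$ and $|D(t)-D(0)|\le C\varpi(|t|)L^2$. By \eqref{D}, it follows that $E(t)\le(1+C\varpi(|t|))E(0)$. Moreover $E(0)\le Q_x(h)$, and restoring $A(x+tz)$ costs one more factor $1+C\varpi(|t|)$. This proves (b).

Next, $E\le C\psi(x)r^2\le CL^2r^2$. Hence $|\nu|\le CL^2r$ and $|\nu'|\le CLr$. Together with $|f'|+|D'|\le CL$ and $|f''|\le C$, this gives $|\varphi'|\le Cr$. Since $|h(0)|_x\le r$, we have $|\varphi(0)z|_x\le2r$, so $|\varphi(0)|\le Cr\rho$ by \eqref{D}. This proves (a).

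At $t=b$ we have $D=f'^2$, so $\nabla\psi(x+bz)\cdot h(b)=0$. By concavity, $\psi(x+tz\pm h(b))\le(t-b)f'(b)\le0$ for $t\ge b$. The case $t\le a$ is the same.
\end{proof}

The next lemma shows that sliding produces an error of second order in $r$.

\begin{lemma}\label{shift}
Let $1<\beta<2$ and $0<\sigma\le s$. Let $w$ be continuous and zero outside $\Omega$, with
\[
|w(y)|\le M\psi(y)^\sigma,\qquad\delta_\xi w(y)\le M\psi(y)^\sigma|\xi|_y^\beta+\varepsilon\qquad\text{for }y\in\Omega,\ \xi\in\R^N .
\]
Let $K\in C^2(\R)$ satisfy $|K^{(j)}(t)|\le\Gamma(\rho+|t|)^{-1-2s-j}$ for $j=0,1,2$. If $r=|h|_x\le c$, then
\[
\Big|\int_\R K\,\delta_hw(x+tz)\,dt-\int_a^bK\,\delta_{h(t)}w(x+tz)\,dt\Big|\le C\Gamma\rho^{-2s}\big(M\psi(x)^\sigma r^2+\varepsilon r\big).
\]
\end{lemma}

\begin{proof}
By concavity and \eqref{norm}, $\psi(y\pm\xi)\le\psi(y)(1+|\xi|_y)$ for $y\in\Omega$. Hence
\begin{equation}\label{first}
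|w(y\pm\xi)|\le M\psi(y)^\sigma(1+|\xi|_y),\qquad|w(y+\xi)-w(y-\xi)|\le CM\psi(y)^\sigma|\xi|_y+\varepsilon .
\end{equation}
The second bound follows from the first when $|\xi|_y>c_1/4$. Otherwise it follows from \eqref{comp} and Lemma \ref{tel}, applied to $\tau\mapsto w(y+c_1\tau\xi/|\xi|_y)$.

For small $r$ the maps $t\mapsto t\pm\varphi(t)$ are bi-Lipschitz. Changing variables, and writing $y=x+tz$, Lemma \ref{slide} (c) gives
\[
\int_\R K(t)\,w(y\pm h)\,dt=\int_a^bK(t\pm\varphi)(1\pm\varphi')\,w(y\pm h(t))\,dt .
\]
By Lemma \ref{slide} (a), $K(t\pm\varphi)(1\pm\varphi')=K\pm(K\varphi)'+R_\pm$, where
\[
|(K\varphi)'|\le C\Gamma r(\rho+|t|)^{-1-2s},\qquad|R_\pm|\le C\Gamma r^2(\rho+|t|)^{-1-2s}.
\]
So the difference that we have to estimate equals
\[
\int_a^b\Big\{(K\varphi)'\big[w(y+h(t))-w(y-h(t))\big]+R_+w(y+h(t))+R_-w(y-h(t))\Big\}\,dt .
\]
By Lemma \ref{slide} (b), $|h(t)|_y\le CrY^{-1/2}$. Using \eqref{first}, the integrand is bounded by
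\[
C\Gamma(\rho+|t|)^{-1-2s}\big[M\psi(x)^\sigma r^2(Y^\sigma+Y^{\sigma-1/2})+\varepsilon r\big],
\]
and Lemma \ref{Y} finishes the proof.
\end{proof}

\section{Interior regularity}\label{s5}

\subsection{The bound from above}

\begin{proposition}\label{semi}
Let $1<\beta<2$, $\|g\|_\beta\le1$, and $(s-1+\beta/2)_+<\sigma<\min\{s,\beta/2\}$. Then
\[
\delta_hu(x)\le C\psi(x)^\sigma|h|_x^\beta\qquad\text{for all }x\in\Omega,\ h\in\R^N .
\]
\end{proposition}

\begin{proof}
Let $w=u-g$. By \eqref{bdry} and \eqref{norm},
\begin{equation}\label{w}
|w|\le C\psi^\sigma\ \text{ in }\Omega,\qquad|\xi|^\beta\le CQ_x(\xi)^{\beta/2}\le C\psi(x)^\sigma|\xi|_x^\beta .
\end{equation}

\emph{Step 1. The barrier.} Put $p_0=\sigma-\beta/2\in(s-1,0)$. Since $\beta<2$, we can fix $p_1\in(0,s)$ and $q\in(s-1,0)$ with $q<p_1-\beta/2$. With $H$ from Lemma \ref{H}, define
\[
\Phi_1(x,h):=H(x)|h|^\beta,\qquad\Phi_2(x,h):=\big(T_1\psi(x)^{p_1}+\lambda\psi(x)^{p_0}\big)Q_x(h)^{\beta/2}.
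\]
By \eqref{norm} and Lemma \ref{slide} (b), there is $C_2$ such that $Q_x(h)$ and $Q_{x+tz}(h(t))$ are both at most $C_2|h|^2/\psi(x)$. The parameters are chosen in the following order.
\begin{itemize}
\item Small numbers $\kappa$ and $\eta_0$ are fixed in Case 2 below. They do not depend on $T_1$, $\eta$ or $\lambda$.
\item We take $T_1$ so large that, for all $\lambda>0$, $\Phi_2\ge\Phi_1$ where $\psi\ge\eta_0$.
\item Using $q<p_1-\beta/2$, we take $\eta<\eta_0/4$ so small that
\begin{equation}\label{eta}
T_1C_2^{\beta/2}\psi^{p_1-\beta/2}\le\tfrac12H\qquad\text{where }0<\psi\le4\eta .
\end{equation}
\item We take $\lambda>0$ so small that $\Phi_2\le\Phi_1$ where $\eta\le\psi\le4\eta$, and that \eqref{lam} below holds.
\end{itemize}
Constants that depend on these choices are denoted by $C'$. Let
\[
\Phi:=\Phi_2\ \text{ where }\psi\le\eta,\qquad\Phi:=\min\{\Phi_1,\Phi_2\}\ \text{ where }\psi>\eta .
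\]
Then $\Phi$ is continuous and comparable to $\psi(x)^\sigma|h|_x^\beta$, with constants $C'$. We have $\Phi\le\Phi_2$ everywhere, and $\Phi\le\Phi_1$ where $\psi\ge\eta$. At each $(x,h)$, either $\psi(x)\ge4\eta$ and $\Phi=\Phi_1$, or $\psi(x)\le\eta_0$ and $\Phi=\Phi_2$.

\emph{Step 2. An extremal pair.} For $\varepsilon>0$ set
\[
M:=\sup_{x\in\Omega,\ h\ne0}\frac{\delta_hu(x)-\varepsilon}{\Phi(x,h)} .
\]
It suffices to bound $M$ independently of $\varepsilon$. Let $r_0>0$ be small. By \eqref{w} and the concavity of $\psi$, we have $\delta_hu(x)\le|h|^\beta+C\psi(x)^\sigma(1+|h|_x)$. So there is $M_0\ge1$, depending on $r_0$, such that $\delta_hu(x)\le M_0\Phi(x,h)$ whenever $|h|_x\ge r_0$. We assume $M>M_0$, and we will reach a contradiction if $r_0$ is small and then $M_0$ is large, both independently of $\varepsilon$.

Along a maximizing sequence we have $|h|_x<r_0$ and $\delta_hu(x)>\varepsilon$. Since $u$ is continuous, $|h|$ stays away from $0$, and by \eqref{norm} so does $\psi(x)$. Hence $M$ is finite, and it is attained at some $(x_0,h)$ with $0<|h|_{x_0}\le r_0$. We fix this $h$ and put $W:=\delta_hu$.

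For $y\in\Omega$ we have $\delta_\xi w(y)\le M\Phi(y,\xi)+\varepsilon+|\xi|^\beta$. By \eqref{w}, Lemma \ref{shift} applies to $w$ with $C'M$ in place of $M$. Also $W\le\delta_hw+|h|^\beta$ in $\R^N$, and $|h|^\beta+|h(t)|^\beta\le C\psi(x)^\sigma|h|_x^\beta$. Therefore, if $r=|h|_x\le c$ and $K\ge0$ is as in Lemma \ref{shift},
\begin{equation}\label{key}
\begin{split}
\int_\R K\,W(x+tz)\,dt\le{}&\int_a^bK\,\big[M\Phi(x+tz,h(t))+\varepsilon\big]\,dt\\
&+C'\Gamma\rho^{-2s}\big[\psi(x)^\sigma r^\beta(1+Mr^{2-\beta})+\varepsilon r\big].
\end{split}
\end{equation}

We have $W=2(v-u)$ with $v=\frac12[u(\cdot+h)+u(\cdot-h)]$, and $v$ is $s$-convex near any $x\in\Omega$ with $|h|_x\le c_1$. By Lemma \ref{bump}, we obtain a contradiction if we find such a point $x$ at which $W$ is touched from above by a $C^2$ function and $I_zW(x)<0$ for all $z$. There are two cases.

\medskip
\emph{Case 1: $\psi(x_0)\ge4\eta$ and $\Phi(x_0,h)=\Phi_1(x_0,h)$.}
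Take $x=x_0$. In $\{\psi\ge\eta\}$ we have $W\le M|h|^\beta H+\varepsilon$, with equality at $x$. Fix $z$, write $y=x+tz$, and let
\[
K(t):=\big(1-\chi(\psi(y)/\eta)\big)k(t).
\]
This kernel vanishes for $|t|\le c\eta$ and equals $k$ outside $(a,b)$. Both $\Gamma$ and $1/\rho$ are bounded by a constant $C_\eta$ that does not depend on $\lambda$. Since $k-K\geq0$ is supported where $\psi(y)\ge\eta$,
\[
\mathrm{p.v.}\!\int_\R(k-K)\big(W(y)-W(x)\big)\,dt\le M|h|^\beta\,\mathrm{p.v.}\!\int_\R(k-K)\big(H(y)-H(x)\big)\,dt .
\]
If $t\in(a,b)$ and $K(t)\ne0$, then $\psi(y)\le2\eta\le\psi(x)$, so $Q_y(h(t))\le C_2|h|^2/\psi(x)\le C_2|h|^2/\psi(y)$. By \eqref{eta},
\[
\Phi(y,h(t))\le\Phi_2(y,h(t))\le\big[H(y)+\lambda(C_2/\eta)^{\beta/2}\psi(y)^{p_0}\big]|h|^\beta .
\]
By Lemma \ref{Y} we have $\int_a^bK\psi(y)^{p_0}dt\le C_\eta$, and we choose $\lambda$ so that
\begin{equation}\label{lam}
\lambda(C_2/\eta)^{\beta/2}C_\eta\le1/2 .
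\end{equation}
Now we use \eqref{key}, together with $W(x)=M|h|^\beta H(x)+\varepsilon$ and $\psi(x)^\sigma r^\beta\le C'|h|^\beta$. Adding the two parts of the integral, we get
\[
I_zW(x)\le M|h|^\beta\Big(I_zH(x)+\frac12\Big)+C'|h|^\beta\big(1+Mr_0^{2-\beta}\big)+\varepsilon\Big(C'r_0-\int_{\R\setminus(a,b)}k\,dt\Big).
\]
Here $I_zH\le-1$, and the last integral is at least $c$. So $I_zW(x)<0$ for all $z$ if $r_0$ is small and $M_0$ is large.

\medskip
\emph{Case 2: $\psi(x_0)\le\eta_0$ and $\Phi(x_0,h)=\Phi_2(x_0,h)=:\Phi_0$.}
In this case $c$, $C$, $C_\kappa$ and $o(1)$ do not depend on $T_1,\eta,\lambda$, and $o(1)\to0$ as $\eta_0\to0$.

Since $\Phi_2$ is only continuous in $x$, we first move the point slightly. Let $U=\{x\colon|x-x_0|_{x_0}\le c_1\}$. Let $\tilde\psi$ be the second order Taylor polynomial of $\psi$ at $x_0$, and let $\tilde\Phi(x)$ be $\Phi_2(x,h)$ computed with $\tilde\psi$ in place of $\psi$. By \eqref{norm}, $U$ has diameter at most $C\psi(x_0)^{1/2}$. Hence in $U$ the functions
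\[
\frac{\tilde\psi}{\psi(x_0)},\qquad\frac{\nabla\tilde\psi\cdot h}{(\psi(x_0)Q_{x_0}(h))^{1/2}},\qquad\frac{A(x_0)(h,h)}{Q_{x_0}(h)}
\]
differ by $o(1)$ from the corresponding functions built from $\psi$. They are also bounded, together with their first two derivatives measured in the norm $|\cdot|_{x_0}$. With \eqref{comp}, this gives in $U$
\[
\Phi_2(\cdot,h)\approx\Phi_0,\qquad|\tilde\Phi-\Phi_2(\cdot,h)|\le\vartheta\Phi_0,\qquad|D^2\tilde\Phi(\xi,\xi)|\le C\Phi_0|\xi|_{x_0}^2,
\]
where $\vartheta=o(1)$. Let $x$ be a maximum point in $U$ of
\[
W-M\tilde\Phi-M\Phi_0|\cdot-\,x_0|_{x_0}^2 .
\]
This function equals $\varepsilon$ at $x_0$, and it is at most $\varepsilon+M\Phi_0(\vartheta-|\cdot-\,x_0|_{x_0}^2)$ in $U$. Therefore $|x-x_0|^2_{x_0}\le\vartheta\le c_1^2/4$ for small $\eta_0$, and
\begin{equation}\label{low}
W(x)\ge M\Phi_2(x,h)-\vartheta M\Phi_0+\varepsilon .
\end{equation}
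In particular, $W$ is touched from above at $x$ by a $C^2$ function. Also $\psi(x)\le2\eta_0$ and $r=|h|_x\le Cr_0$.

Fix $z$. By \eqref{D} we have $|z|_{x_0}\le C/\rho$. So, for small $\kappa$ and $|t|\le2\kappa\rho$, the points $x\pm tz$ lie in $U$, and $\delta_{tz}W(x)\le CM\Phi_0t^2/\rho^2$. Hence
\[
I_zW(x)\le CM\Phi_0\kappa^{2-2s}\rho^{-2s}+\int_\R K_\kappa W(x+tz)\,dt-W(x)\int_\R K_\kappa\,dt .
\]
We apply \eqref{key} with $K=K_\kappa$ and $\Gamma=C_\kappa$. By Lemma \ref{slide} (b),
\[
\Phi(x+tz,h(t))\le(1+C\varpi(|t|))\big(T_1\psi(x)^{p_1}Y^{p_1}+\lambda\psi(x)^{p_0}Y^{p_0}\big)Q_x(h)^{\beta/2}.
\]
Now use \eqref{low}, Lemma \ref{super} with $p=p_0$ and $p=p_1$, and $\int_{\R\setminus(a,b)}K_\kappa\,dt\ge\rho^{-2s}/2s$. We arrive at
\[
\rho^{2s}I_zW(x)\le M\Phi_0\big(-c+C\kappa^{2-2s}+C_\kappa\,o(1)\big)+C'\Phi_0\big(1+Mr_0^{2-\beta}\big)+\varepsilon\Big(C'r_0-\frac1{2s}\Big).
\]
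We fix $\kappa$, and then $\eta_0$, so that the first bracket is at most $-c/2$. As announced, these choices do not involve $T_1,\eta,\lambda$. Then $I_zW(x)<0$ for all $z$ if $r_0$ is small and $M_0$ is large.

\medskip
Both cases contradict Lemma \ref{bump}. Hence $M\le M_0$, and we let $\varepsilon\to0$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
\emph{Step 1. The upper bound.} For $\beta>1$ it follows from Proposition \ref{semi}. For $\beta\le1$, let $u_r$ be the envelope of $g_r$. By \eqref{moll} we have $\|g_r\|_{3/2}\le Cr^{\beta-3/2}$ and $\|u-u_r\|_\infty\le\|g-g_r\|_\infty\le Cr^\beta$. So in $\Omega'$
\[
\delta_hu\le Cr^\beta+Cr^{\beta-3/2}|h|^{3/2},
\]
and we take $r=|h|$. Lemma \ref{tel} now gives $u\in C^{0,\min\{\beta,1\}}_{loc}(\Omega)$ for $\beta\neq1$.

\emph{Step 2. The lower bound.} Since $u$ is bounded, it is enough to consider small $h$. Fix $x\in\Omega'$ and $z$, and let $F(t)=\delta_{tz}u(x)$. By Step 1, $F_+(t)\le C\min\{t^\beta,1\}$. For small $r$, \eqref{pois} gives
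\begin{equation}\label{F}
\int_r^\infty\frac{r^{2s}F_-(t)}{(t^2-r^2)^st}\,dt\le\int_r^\infty\frac{r^{2s}F_+(t)}{(t^2-r^2)^st}\,dt\le C\Theta(r).
\end{equation}
In particular, $\frac1r\int_r^{2r}F\,dt\ge-C\Theta(r)$. Step 1, in a slightly larger compact set, also gives
\[
2F(3r/2)\ge F(3r/2+\tau)+F(3r/2-\tau)-Cr^\beta\qquad\text{for }0<\tau<r/2 .
\]
Averaging in $\tau$, we find $F(3r/2)\ge-C\Theta(r)$. This proves \eqref{int}.

\emph{Step 3. Differentiability.} Let $\beta>1$. A continuous function that locally satisfies $|\delta_hu|\le C|h|^\gamma$, with $1<\gamma<2$, is locally $C^{1,\gamma-1}$ \cite[Chapter V, \S4]{S}. This proves the assertions for $s>1/2$.

Let $s=1/2$. By the upper bound in \eqref{int}, $u$ is locally semiconcave with modulus $Cr^{\beta-1}$. For such a function, $F(t)/t$ converges as $t\to0$ to minus the width of the superdifferential $D^+u(x)$ in the direction $z$, and $u$ is $C^1$ if $D^+u(x)$ is a single point for every $x$; see \cite[Chapters 2 and 3]{CS}. Here $\Theta(r)=r$, so \eqref{F} gives $\int_0^\infty F_-(t)t^{-2}\,dt<\infty$. Hence all these widths vanish, and $u\in C^1(\Omega)$.
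\end{proof}

\section{Optimality of the exponents}\label{s6}

The first example completes the proof of Theorem \ref{main} (ii).

\begin{example}
Let $\Omega=B_1$ and $g(x)=-|x-e_N|^\beta\zeta(x)$, where $0\le\zeta\in C_c^\infty(\R^N)$ and $\zeta=1$ in $B_4$. Then $\|g\|_\beta<\infty$, $g\le0$ and $u(e_N)=0$. For small $d>0$, the chord through $x=(1-d)e_N$ with direction $e_1$ has midpoint $x$ and half-length $r\approx d^{1/2}$. On its line, $g(x+te_1)\le-|t|^\beta$ for $|t|\le2$. By \eqref{pois},
\[
u(x)-u(e_N)\le-c\,r^{2s}\int_r^2t^{\beta-1-2s}\,dt\le-c\,\Theta(d^{1/2}).
\]
So the modulus in (ii), including the logarithm, is attained. The same computation for $g=-|x-e_N|^2\zeta\in C_c^\infty(\R^N)$ shows that the exponent $s$ cannot be improved for smooth data.
\end{example}

The second example concerns the interior estimate.

\begin{example}
Let $(2s-1)_+<\beta<2$ and $0\in\Omega\subset B_R$. Take $0\le\zeta\in C_c^\infty(-3R,3R)$ with $\zeta=1$ in $[-2R,2R]$. We claim that $I(|t|^\beta\zeta)$ is bounded below in $(-R,R)$. If $\beta\ge2s$, this follows from $\delta_\tau|t|^\beta\ge-C\min\{\tau^2|t|^{\beta-2},|t|^\beta\}$. If $\beta<2s$, the change of variables $y\mapsto1/y$ in $\{|y|>1\}$ gives
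\[
I|t|^\beta=|t|^{\beta-2s}\int_{-1}^1\frac{(1-|y|^\beta)(|y|^{2s-1-\beta}-1)}{|1-y|^{1+2s}}\,dy>0,
\]
and the cutoff only adds a bounded term.

Therefore, for large $T$, the function $f(t)=|t|^\beta\zeta(t)+T\zeta(t-5R)$ satisfies $If\ge0$ in $(-R,R)$. Then $g(x)=f(x_N)$ is $s$-convex in $\Omega$, so $u\ge g$. Since $g$ is constant on the lines with direction $e_1$, also $u\le g$. Thus $\|g\|_\beta<\infty$ and $u(x)=|x_N|^\beta$ in $\Omega$. The exponent $\beta$ in the upper bound of \eqref{int} cannot be increased.
\end{example}

\end{document}
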